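# φ-VARIATION OF MARKOV PROCESSES

Claude

*Autonomous unpublished manuscript*

Consider a Markov process $\xi_t$, $t\in[0,T]$, in a complete separable metric space, and let $\alpha(h,a)$ be the supremum of the probabilities of a transition over distance at least $a$ in time at most $h$. For an increasing function $\phi$ with the doubling property, it is shown that the paths have bounded $\phi$-variation whenever $\sum_n\alpha(c2^{-n},\phi^{-1}(2^{-n}))$ converges for some $c>0$. The strong Markov property is not needed, and for Lévy processes the condition is also necessary. The bound $\alpha(h,a)\le Kh^\beta/a^\gamma$ is known to give bounded $p$-variation for $p>d=\gamma/\beta$. We determine all doubling $\phi$ for which it gives bounded $\phi$-variation. If $d>1$ and $\phi(a)=a^d/(\log\log(1/a))^{d-1}$, the $\phi$-variation is bounded exactly when the corresponding sum over the jumps is finite.

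**1. Introduction.** Throughout, $(X,\rho)$ is a complete separable metric space and $\xi_t$, $t\in[0,T]$, is an $X$-valued Markov process, not necessarily strong Markov, with transition probability function $P_{s,t}(x,dy)$ and natural filtration $\mathcal F_t$. Write $Q_{s,t}(x,a):=P_{s,t}(x,\{y:\rho(x,y)\ge a\})$. For $h\ge0$ and $a>0$, put

$$\alpha(h,a):=\sup_{0\le u\le h\wedge T}\ \sup_{x\in X,\ 0\le s\le T-u}Q_{s,s+u}(x,a),$$

$$\alpha_*(h,a):=\sup_{0\le u\le h\wedge T}\ \inf_{x\in X,\ 0\le s\le T-u}Q_{s,s+u}(x,a).$$

By a theorem of Kinney (1953), $\xi$ has a càdlàg version if $\alpha(h,a)\to0$ as $h\downarrow0$ for each $a>0$, and a continuous one if $\alpha(h,a)=o(h)$ for each $a>0$. We always work with such a version when it is available. Our aim is to find exactly what $\alpha$ says about the $\phi$-variation

$$v_\phi(\xi):=\sup\Big\{\sum_{k=1}^m\phi\big(\rho(\xi_{t_{k-1}},\xi_{t_k})\big):0=t_0<\dots<t_m=T,\ m\ge1\Big\}.$$

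For $\phi(a)=a^p$ this is the $p$-variation $v_p(\xi)$.

Manstavičius (2004) proved that a strong Markov process satisfying

$$\alpha(h,a)\le K\frac{h^\beta}{a^\gamma},\qquad h\in[0,T],\ a\in(0,a_0],\tag{1.1}$$

with $\beta\ge1$ has $v_p(\xi)<\infty$ almost surely for all $p>\gamma/\beta$. Manstavičius (2005) relaxed the restriction on $\beta$ to $\beta>(3-e)/(e-1)$. Chevyrev [(2018), Theorem 4.8] needed a bound only at times $h$ proportional to $a^{\gamma/\beta}$, and obtained tightness of the $p$-variation for families of processes. Applications to rough paths and to Lévy-type processes are given by Friz and Zhang (2018) and Manstavičius and Schnurr (2016). All these criteria assume the strong Markov property and reach only powers above the critical one.

Finer results are known in special cases. Taylor (1972) found the exact function $a^2/\log\log(1/a)$ for Brownian motion, Fristedt and Taylor (1973) treated stable processes, and Bretagnolle (1972) characterized the Lévy processes of bounded $p$-variation for $1<p<2$. Friz and Oberhauser (2007) and Basse-O'Connor and Weber (2016) extended Taylor's upper bound to processes whose increments have Gaussian or stretched exponential tails. Their hypotheses force continuity of the paths.

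We use the following two definitions.

DEFINITION 1.1. A *gauge* is an increasing homeomorphism $\phi$ of $[0,\infty)$ such that $\phi(2a)\le D\phi(a)$ for some constant $D$ and all $a$. Given a gauge, we set $r_n:=\phi^{-1}(2^{-n})$ for $n\ge0$, and

$$\Lambda_\phi(\xi):=\limsup_{t\downarrow0}\phi(\rho(\xi_0,\xi_t))/t.$$

For a càdlàg path, finiteness of $v_\phi$ depends only on the values of $\phi$ near $0$, so particular gauges will be specified only there.

DEFINITION 1.2. Let $\beta,\gamma>0$ and $d:=\gamma/\beta$. The class $\mathcal M(\beta,\gamma)$ consists of all Markov processes, on arbitrary complete separable metric spaces, that satisfy (1.1) for some $K,a_0>0$. A gauge $\phi$ is *admissible* for this class if $v_\phi(\xi)<\infty$ almost surely for each of its members.

Our main result assumes nothing about the form of $\alpha$.

THEOREM 1.3. *Let $\xi$ be a Markov process and $\phi$ a gauge.*

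(i) *If, for some $c>0$,*

$$\sum_{n}\alpha(c2^{-n},r_n)<\infty,\tag{1.2}$$

*then $\xi$ has a càdlàg version, and $v_\phi(\xi)$ and $\Lambda_\phi(\xi)$ are almost surely finite.*

(ii) *If $\sum_n\alpha_*(c2^{-n},r_n)=\infty$ for every $c>0$, then $v_\phi(\xi)$ and $\Lambda_\phi(\xi)$ are almost surely infinite.*

REMARK 1.4. For a Lévy process in a separable Banach space, or in a group with a left-invariant complete separable metric, $Q_{s,s+u}(x,a)$ does not depend on $(s,x)$. Hence $\alpha=\alpha_*$, and the convergence of (1.2) for some $c$ is necessary and sufficient for bounded $\phi$-variation. Example 5.4 makes this explicit for the 2-variation of real Lévy processes.

Within $\mathcal M(\beta,\gamma)$ we can identify what makes the variation infinite. For $d>1$, consider the condition

$$\sum_n e^{-CL_n}<\infty\ \text{ for some }C>0,\qquad\text{where }L_n:=(2^nr_n^d)^{1/(d-1)}.\tag{1.3}$$

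Let $\Delta_t:=\rho(\xi_{t-},\xi_t)$ denote the size of the jump at time $t$.

THEOREM 1.5. *Let $\xi\in\mathcal M(\beta,\gamma)$ with $d>1$, and let the gauge $\phi$ satisfy* (1.3). *Then, almost surely,*

$$v_\phi(\xi)<\infty\quad\Longleftrightarrow\quad\sum_{0<t\le T}\phi(\Delta_t)<\infty.$$

The last theorem lists all admissible gauges.

THEOREM 1.6. *Let $\beta,\gamma>0$, and let $\phi$ be a gauge.*

(a) *If $\beta\le1$, then $\phi$ is admissible iff $\int_0^1\phi(a)a^{-d-1}\,da<\infty$.*

(b) *If $\beta>1$ and $d>1$, then $\phi$ is admissible iff* (1.3) *holds.*

(c) *If $\beta>1$ and $d=1$, then $\phi$ is admissible iff $\phi(a)=O(a)$ as $a\downarrow0$. If $\beta>1$ and $d<1$, the paths are constant and every gauge is admissible.*

*In each case the class contains a time-homogeneous strong Markov process with $v_\phi(\xi)=\infty$ almost surely for every gauge that is not admissible.*

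REMARK 1.7. Each power $a^p$, $p>d$, is admissible, so the theorem of Manstavičius (2004) is included. For $\beta\le1$, the gauge $a^d/(\log(1/a))^{1+\delta}$ is admissible iff $\delta>0$. For $d>1$, put

$$\psi_d(a):=\frac{a^d}{(\log\log(1/a))^{d-1}}.$$

For this gauge $L_n=\log\log(1/r_n)\sim\log n$, so (1.3) holds. Thus Theorem 1.5 applies to $\psi_d$ for every $\beta$, and $\psi_d$ is admissible for $\beta>1$. If $\phi/\psi_d\to\infty$ at $0$, then for each fixed $j$ we eventually have $r_n\le\psi_d^{-1}(2^{-n-j})$. This gives $L_n=o(\log n)$, and (1.3) fails.

Several ingredients of the proofs are taken from earlier work. Oscillations are counted by stopping times and an Ottaviani-type argument, as in Manstavičius (2004) and Chevyrev (2018). Comparing $\phi$ of an increment with the length of its time interval, and proving lower bounds by covering, are ideas of Taylor (1972). For real Lévy processes, the link between a series like (1.2) and $\Lambda_\phi$ goes back to Khintchine (1939). Corollary 2.2 is a form of the chaining argument that Barlow and Bass (1989) used for exit times.

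**2. Oscillation counts and related results.** In this section $\xi$ is càdlàg. For $I=[s,t]\subset[0,T]$ and $a>0$, let $N(I,a)$ be the largest number of nonoverlapping intervals $[u,v]\subset I$ with $\rho(\xi_u,\xi_v)>4a$. This number is finite. By right-continuity the endpoints may be taken in $\Gamma:=(\mathbb Q\cap I)\cup\{s,t\}$, so $N(I,a)$ is $\mathcal F_t$-measurable.

The stopping times in the first lemma take finitely many values. This is why the ordinary Markov property is enough.

LEMMA 2.1. *Let $I=[s,t]$, $t-s\le h$, and suppose that $\alpha:=\alpha(h,a)<1/2$. Then*

$$P(N(I,a)\ge j\mid\mathcal F_s)\le\Big(\frac{\alpha}{1-\alpha}\Big)^j,\qquad j\ge1.$$

*In particular, if $\alpha\le1/5$, then $EN(I,a)\le2\alpha$ and $E(2^{N(I,a)}\mid\mathcal F_s)\le3/2$.*

PROOF. Take a finite set $F\subset\Gamma$ containing $s$ and $t$. Put $\sigma_0:=s$ and

$$\sigma_j:=\min\{u\in F:u>\sigma_{j-1},\ \rho(\xi_{\sigma_{j-1}},\xi_u)\ge2a\},\qquad\min\varnothing:=\infty.$$

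Fix $G\in\mathcal F_s$ and let $p_j:=P(G\cap\{\sigma_j<\infty\})$. Since $G\cap\{\sigma_j=u\}\in\mathcal F_u$, the Markov property at the points $u\in F$ gives

$$P\big(G\cap\{\sigma_j<\infty,\ \rho(\xi_{\sigma_j},\xi_t)\ge a\}\big)\le\alpha p_j,\qquad j\ge0.$$

If $j\ge1$ and $\sigma_j<\infty$, then at least one of $\xi_{\sigma_{j-1}}$ and $\xi_{\sigma_j}$ is at distance at least $a$ from $\xi_t$. Hence $p_j\le\alpha p_{j-1}+\alpha p_j$, and so $p_j\le(\alpha/(1-\alpha))^jP(G)$.

Any two points $u,v\in F\cap[\sigma_i,\sigma_{i+1})$ satisfy $\rho(\xi_u,\xi_v)<4a$. So if $u<v$ lie in $F$ and $\rho(\xi_u,\xi_v)>4a$, then $(u,v]$ contains some $\sigma_i$ with $i\ge1$. Thus the existence of $j$ such nonoverlapping intervals forces $\sigma_j<\infty$. Letting $F\uparrow\Gamma$ proves the tail bound.

Summing it gives $EN(I,a)\le\alpha/(1-2\alpha)$. For $\alpha\le1/5$ this is at most $2\alpha$, and

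$$E(2^{N(I,a)}\mid\mathcal F_s)\le1+\sum_{j\ge1}2^{j-1}4^{-j}=\tfrac32.\qquad\square$$

For a process in $\mathcal M(\beta,\gamma)$, put $K_1:=(5K)^{1/\beta}$. Then (1.1) gives

$$\alpha(b^d/K_1,b)\le1/5,\qquad0<b\le a_0.\tag{2.1}$$

COROLLARY 2.2. *Let $\xi\in\mathcal M(\beta,\gamma)$, $I=[s,t]$, $t-s\le h$ and $0<b\le a_0$. With $\lambda:=K_1h/b^d$,*

$$E(2^{N(I,b)}\mid\mathcal F_s)\le2^{2\lambda+2}.$$

PROOF. Divide $I$ into $\ell:=\lfloor\lambda\rfloor+1$ equal intervals $I_1,\dots,I_\ell$, each of length at most $b^d/K_1$. Among nonoverlapping intervals, at most $\ell-1$ contain a division point in their interior. Hence $N(I,b)\le\ell+\sum_iN(I_i,b)$. By (2.1), Lemma 2.1 and successive conditioning, the expectation is at most $2^\ell(3/2)^\ell\le4^{\lambda+1}$. □

The next two lemmas hold for every càdlàg path.

LEMMA 2.3. *For $u<v$ and $b>0$,*

$$\rho(\xi_u,\xi_v)\le10b\big(N([u,v],b)+1\big)+\sum_{u<t\le v}\Delta_t\mathbf 1_{\{\Delta_t>5b\}}.$$

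PROOF. Let $t_0:=u$ and $t_{k+1}:=\inf\{t\in(t_k,v]:\rho(\xi_{t_k},\xi_t)>5b\}$, as long as this set is nonempty. By right-continuity, $t_{k+1}>t_k$ and

$$5b\le\rho(\xi_{t_k},\xi_{t_{k+1}})\le5b+\Delta_{t_{k+1}}\le10b+\Delta_{t_{k+1}}\mathbf 1_{\{\Delta_{t_{k+1}}>5b\}}.$$

So there are at most $N([u,v],b)$ steps. After the last one the path stays within $5b$ of its position until time $v$. The triangle inequality finishes the proof. □

Given a gauge $\phi$, numbers $h_n>0$ and an integer $n_0\ge0$, define the *windows*

$$I_{n,j}:=[jh_n/2,(j+2)h_n/2]\cap[0,T],\qquad0\le j\le2T/h_n,$$

and the random variable

$$Z:=\sum_{n>n_0}2^{-n}\sum_jN(I_{n,j},r_n).\tag{2.2}$$

LEMMA 2.4. *Suppose that $h_n\ge c2^{-n}$ for some $c>0$ and all $n>n_0$. Then $v_\phi(\xi)<\infty$ on $\{Z<\infty\}$.*

PROOF. Fix a partition of $[0,T]$. At most $N([0,T],r_{n_0})$ of its increments exceed $4r_{n_0}$. The path is bounded, so their contribution has a finite bound that does not depend on the partition.

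Every other interval $[u,v]$ with a nonzero increment satisfies $4r_n<\rho(\xi_u,\xi_v)\le4r_{n-1}$ for a unique $n>n_0$. It contributes at most $D^2\phi(r_{n-1})=2D^22^{-n}$. If $v-u\ge h_n/2$, this is at most $4D^2(v-u)/c$. If $v-u<h_n/2$, then $[u,v]\subset I_{n,j}$ for $j=\lfloor2u/h_n\rfloor$, and at most $N(I_{n,j},r_n)$ intervals of the partition correspond to a given pair $(n,j)$. Altogether these intervals contribute at most $4D^2T/c+2D^2Z$. □

If $\alpha(h_n,r_n)\le1/5$ for all $n>n_0$, then Lemma 2.1 gives

$$EZ\le2\sum_{n>n_0}2^{-n}\Big(\frac{2T}{h_n}+1\Big)\alpha(h_n,r_n).\tag{2.3}$$

**3. Proof of Theorem 1.3.** (i) Put $h_n:=c2^{-n}$. For fixed $a>0$ and large $n$ we have $\alpha(h_n,a)\le\alpha(h_n,r_n)\to0$, so Kinney's theorem provides a càdlàg version. Choose $n_0$ with $\alpha(h_n,r_n)\le1/5$ for $n>n_0$. By (2.3) and (1.2),

$$EZ\le2\Big(\frac{2T}{c}+1\Big)\sum_{n>n_0}\alpha(h_n,r_n)<\infty.$$

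Lemma 2.4 shows that $v_\phi(\xi)<\infty$ almost surely.

By Lemma 2.1 and the Borel–Cantelli lemma, almost surely $N([0,h_n],r_n)=0$ for all large $n$. For such $n$ and $h_{n+1}<t\le h_n$, we have $\phi(\rho(\xi_0,\xi_t))\le D^22^{-n}\le2D^2t/c$. Hence $\Lambda_\phi(\xi)<\infty$.

(ii) Fix an integer $m\ge1$, and put $c:=T2^{-m}$, $h_n:=c2^{-n}$ and $p_n:=\alpha_*(h_n,r_n)/2$. Then $\sum p_n=\infty$. Choose $u_n\in[0,h_n]$ such that $Q_{s,s+u_n}(x,r_n)\ge p_n$ for all $x$ and all $s\le T-u_n$.

Consider the dyadic intervals $[s,s+h_n)\subset[0,T)$, where $n\ge0$ and $s$ is a multiple of $h_n$. Call such an interval *active* if $\rho(\xi_s,\xi_{s+u_n})\ge r_n$. This event belongs to $\mathcal F_{s+h_n}$ and has conditional probability at least $p_n$ given $\mathcal F_s$. Take finitely many disjoint dyadic intervals, of lengths $h_{n_1},\dots,h_{n_k}$. Conditioning successively from right to left, we get

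$$P(\text{none of them is active})\le\prod_{i=1}^k(1-p_{n_i}).\tag{3.1}$$

For $t\in[0,T)$, take the dyadic interval of length $2h_n$ containing $t$, and let $H_n(t)$ be its half that does not contain $t$. The intervals $H_n(t)$, $n\ge0$, are pairwise disjoint. By (3.1), for each fixed $t$, infinitely many of them are active almost surely.

Fubini's theorem now shows that, almost surely, the dyadic intervals having an active half cover almost all of $[0,T)$. The maximal ones among them are disjoint and have total length $T$. If one of them has length $2h_n$, then its closure contains an increment whose $\phi$-value is at least $2^{-n}$, which is its length divided by $2c$. Finitely many of these increments can always be included in one partition. Therefore $v_\phi(\xi)\ge T/(2c)$ almost surely.

Next, $H_n(0)=[h_n,2h_n)$. When this interval is active, one of the times $t=h_n$ and $t=h_n+u_n$ satisfies $\rho(\xi_0,\xi_t)\ge r_n/2$. For that time, $\phi(\rho(\xi_0,\xi_t))\ge2^{-n}/D\ge t/(2cD)$. Thus $\Lambda_\phi(\xi)\ge1/(2cD)$ almost surely. Letting $m\to\infty$ completes the proof. □

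**4. Proofs of Theorems 1.5 and 1.6.** Processes in $\mathcal M(\beta,\gamma)$ satisfy Kinney's condition, so they are taken to be càdlàg, and continuous if $\beta>1$.

PROOF OF THEOREM 1.5. Put $S_t:=\sum_{0<u\le t}\phi(\Delta_u)$. Any finite set of jumps can be approximated by increments over disjoint intervals, so $v_\phi(\xi)\ge S_T$. For the converse, by Lemma 2.4 it suffices to choose $c$ and $n_0$ such that, with $h_n:=c2^{-n}$,

$$E(Z;\,S_T\le R)<\infty\qquad\text{for every }R>0.\tag{4.1}$$

*Step 1. Constants.* Let $C$ be as in (1.3). Choose $\varepsilon\in(0,1/4]$ with

$$2\varepsilon\Big(\sum_{i\ge1}2^{-i/2}+\sum_{i\ge0}2^{-(d-1)i}\Big)\le1,$$

and set

$$M:=\frac{4C}{\log2},\qquad c:=\frac{\varepsilon}{2\cdot5^dK_1(2M)^{d-1}}.$$

Since $L_n\to\infty$ by (1.3), we can take $n_0$ such that $r_n\le a_0$ and $ML_n\ge2$ for $n>n_0$.

Fix $n>n_0$ and a window $I=I_{n,j}=[s,t]$. Let $k\ge1$ be the integer with $ML_n\le2^k<2ML_n$. For $1\le i\le k$, put

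$$b_i:=\frac{2^{-i}r_n}{5},\qquad\lambda_i:=\frac{K_1h_n}{b_i^d},\qquad w_i:=\varepsilon\big(2^{i/2}+2^{i-(d-1)(k-i)}\big).$$

We have $h_n=cr_n^dL_n^{1-d}$ and $L_n>2^k/(2M)$, so $2\lambda_i\le\varepsilon2^{i-(d-1)(k-i)}$. Consequently,

$$2\lambda_i-w_i\le-\varepsilon2^{i/2},\qquad2\lambda_k\le2^{k-2},\qquad\sum_{i=1}^k2^{1-i}w_i\le1.\tag{4.2}$$

*Step 2. A pathwise bound.* Say that a jump has level $0$ if its size exceeds $r_n$. Say that it has level $i$, $1\le i\le k$, if its size lies in $(2^{-i}r_n,2^{1-i}r_n]$. Let $J_i$ be the number of jumps of level $i$ in $(s,t]$. We claim that

$$N(I,r_n)\le J_0+\big(N(I,b_k)-2^{k-1}\big)^++\sum_{i=1}^k(J_i-w_i)^+.\tag{4.3}$$

Take $N(I,r_n)$ nonoverlapping intervals $[u,v]\subset I$ with increments exceeding $4r_n$. At most $J_0$ of them have a jump of level $0$ in $(u,v]$. Let $\nu$ be the number of the others. Summing Lemma 2.3 over these, with $b=b_k$, gives

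$$4r_n\nu\le2^{1-k}r_n\big(N(I,b_k)+\nu\big)+r_n\sum_{i=1}^k2^{1-i}J_i.$$

Since $2^{1-k}\le1$, the last inequality in (4.2) yields

$$3\nu\le2^{1-k}N(I,b_k)+\sum_{i=1}^k2^{1-i}J_i\le2+\big(N(I,b_k)-2^{k-1}\big)^++\sum_{i=1}^k(J_i-w_i)^+.$$

If $\nu\ge1$, then $\nu\le3\nu-2$, and (4.3) follows. If $\nu=0$, it is immediate.

*Step 3. Expectations.* The inequality $x^+\le2^x$, Corollary 2.2 and (4.2) give

$$E\big(N(I,b_k)-2^{k-1}\big)^+\le4\cdot2^{-2^{k-2}}\le4e^{-CL_n}.\tag{4.4}$$

Let $J_i^R$ count the jumps of level $i$ at those times $u\in(s,t]$ for which $S_u\le R$. Fix $1\le i\le k$. Let $\tau$ be the time of the first jump of level $i$ in $(s,t]$, with $\tau:=\infty$ if there is none, and put $G:=\{\tau\le t,\ S_\tau\le R\}$. Then $P(G)\le EJ_i^R$.

For a finite partition $F$ of $I$, let $\tau_F$ be its first point that is at least $\tau$. Then $G\cap\{\tau_F=u\}\in\mathcal F_u$ for each $u\in F$. Applying Corollary 2.2 to each $[u,t]$, we obtain

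$$E\big(2^{N([\tau_F,t],b_i)};\,G\big)\le2^{2\lambda_i+2}P(G).$$

Jumps of level $i$ exceed $5b_i$ and are finite in number. So on $G$ we have $J_i\le1+N([\tau_F,t],b_i)$ once the mesh of $F$ is small enough. Let the mesh tend to $0$ along a sequence. By Fatou's lemma and (4.2),

$$E\big((J_i-w_i)^+;\,S_T\le R\big)\le E\big(2^{J_i-w_i};\,G\big)\le8\cdot2^{-\varepsilon2^{i/2}}EJ_i^R.$$

Also $J_0=J_0^R$ on $\{S_T\le R\}$. Together with (4.3) and (4.4), this gives

$$E\big(N(I,r_n);\,S_T\le R\big)\le4e^{-CL_n}+8\sum_{i=0}^k2^{-\varepsilon2^{i/2}}EJ_i^R.\tag{4.5}$$

*Step 4. Summation.* For each $n$, a given jump is counted in at most two windows. A jump of size $\Delta$ can have level $i$ at stage $n$ only if $r_n<2^i\Delta$, and then $2^{-n}<D^i\phi(\Delta)$. The sum of $2^{-n}$ over such $n$ is at most $2D^i\phi(\Delta)$. Moreover, $\sum_{u:S_u\le R}\phi(\Delta_u)\le R$. Hence, for fixed $i$, the sum of $2^{-n}J_i^R$ over all $n$ and all windows is at most $4D^iR$. From (2.2) and (4.5),

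$$E(Z;\,S_T\le R)\le4\Big(\frac{2T}{c}+1\Big)\sum_ne^{-CL_n}+32R\sum_{i\ge0}D^i2^{-\varepsilon2^{i/2}}<\infty.$$

This is (4.1). □

PROOF OF THEOREM 1.6. We prove sufficiency here. Necessity and the final assertion are established in Examples 5.1–5.3.

(a) For $0<a\le r_0$, the sum $\sum_n2^{-n}\mathbf 1_{\{r_n\le a\}}$ lies between $\phi(a)$ and $2\phi(a)$. Integrating against $a^{-d-1}\,da$ shows that the integral condition is equivalent to

$$\sum_n2^{-n}r_n^{-d}<\infty.\tag{4.6}$$

Assume (4.6) and put $h_n:=r_n^d/K_1$. The terms of (4.6) are bounded, so $h_n\ge c2^{-n}$ for some $c>0$. Take $n_0$ with $r_{n_0}\le a_0$. By (2.1), (2.3) and (4.6), $EZ<\infty$, and Lemma 2.4 applies.

(b) The paths are continuous, so Theorem 1.5 gives the result.

(c) The paths are again continuous. Summing Lemma 2.3 over a fixed partition and letting $b=1/j\to0$, we see that

$$v_1(\xi)\le\liminf_{j\to\infty}\frac{10}{j}N([0,T],1/j).$$

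Corollary 2.2 and Jensen's inequality give $EN([0,T],b)\le2K_1Tb^{-d}+2$. By Fatou's lemma, $Ev_1(\xi)\le20K_1T$ if $d=1$, and $Ev_1(\xi)=0$ if $d<1$. Both statements follow. □

REMARK 4.1. The proof of sufficiency in (a) works for any càdlàg Markov process with $\alpha(\kappa a^d,a)\le\theta$ for all small $a$, where $\kappa>0$ and $\theta<1/2$. This is the type of hypothesis used by Chevyrev (2018). One takes $h_n=\kappa r_n^d$, and by Lemma 2.1 the factor $2$ in front of (2.3) becomes $1/(1-2\theta)$.

**5. Examples.** The first three examples complete the proof of Theorem 1.6. The fourth applies Theorem 1.3 at a critical exponent.

EXAMPLE 5.1 ($\beta\le1$). Let $\eta:=\min\{d,1\}$, and let $\xi$ be a symmetric $\eta$-stable Lévy process on $\mathbb R$ with the metric $\rho(x,y):=|x-y|^{\eta/d}$. By scaling and the tail asymptotics of stable laws, $\alpha(h,a)=\alpha_*(h,a)$ lies between two positive multiples of $\min\{1,h/a^d\}$ for $h\le T$. Since $\min\{1,z\}\le z^\beta$, the process belongs to $\mathcal M(\beta,\gamma)$. If (4.6) fails, then $\sum_n\min\{1,c2^{-n}r_n^{-d}\}=\infty$ for every $c>0$. Theorem 1.3(ii) gives $v_\phi(\xi)=\infty$ almost surely.

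EXAMPLE 5.2 ($\beta>1$, $d=1$). Uniform motion $\xi_t=\xi_0+t$ on $\mathbb R$ has $\alpha(h,a)\le(h/a)^\beta$. Also $v_\phi(\xi)\ge\lfloor T/a\rfloor\phi(a)$ for every $a>0$. So $v_\phi(\xi)=\infty$ unless $\phi(a)=O(a)$.

EXAMPLE 5.3 ($\beta>1$, $d>1$). We construct a continuous, time-homogeneous strong Markov process in $\mathcal M(\beta,\gamma)$ such that, for some $c_1,c_2>0$,

$$\alpha_*(h,a)\ge c_1\exp\{-c_2(a^d/h)^{1/(d-1)}\},\qquad0<h\le T,\ a>0.\tag{5.1}$$

If (1.3) fails, then (5.1) and Theorem 1.3(ii) give $v_\phi(\xi)=\infty$ almost surely. For $d=2$, Brownian motion would do. In general we use the occupation measure of a three-dimensional Brownian motion in a weighted norm. A second, Lipschitz, component records the current Brownian position.

*The state space.* Put $\theta:=2-2/d\in(0,2)$ and fix an integer $q\ge\gamma$, so that $q>d$. Let $\mathcal C_k$ be the family of half-open dyadic cubes of side $2^{-k}$ in $\mathbb R^3$, and let $\mathcal C:=\bigcup_{k\ge0}\mathcal C_k$. Let $\mathcal U$ be the set of sequences $z=(z_j)_{j\ge1}$ in $\mathbb R^3$ with $|z_j|\le1/j$. Set

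$$X:=\mathcal U\times\ell^q(\mathcal C),\qquad\rho((z,y),(z',y')):=\sup_j|z_j-z_j'|+\|y-y'\|_q.$$

This space is complete and separable. The map $g(w):=w/(1+|w|)$ is a homeomorphism of $\mathbb R^3$ onto the open unit ball. Define a Borel map $\pi:\mathcal U\to\mathbb R^3$ by $\pi(z):=g^{-1}(\lim_jjz_j)$ if this limit exists and lies in the open unit ball, and by $\pi(z):=0$ otherwise.

*The process.* Let $W$ be a standard Brownian motion in $\mathbb R^3$ with $W_0=0$. For a starting point $x=(z,y)$, put $B_t:=\pi(z)+W_t$ and $\mu_t(A):=\int_0^t\mathbf 1_A(B_s)\,ds$. Define $\xi_t:=(U(t),Y(t))$ by

$$U_j(t):=e^{-jt}z_j+\int_0^te^{-j(t-s)}g(B_s)\,ds,\qquad Y_A(t):=y_A+2^{k\theta}\mu_t(A),\quad A\in\mathcal C_k.$$

Then $|U_j(t)|\le1/j$ and $|U_j'(t)|=|g(B_t)-jU_j(t)|\le2$. For $t>0$ we have $jU_j(t)\to g(B_t)$ as $j\to\infty$. Hence $\pi(U(t))=B_t$ for all $t\ge0$.

*The upper bound.* The Green function of $W$ is $1/(2\pi|w|)$. So, from any starting point, the expected total time spent in a cube $A\in\mathcal C_k$ is at most $4^{-k}$. Ordering the integration variables and using the Markov property of $B$ gives Kac's moment bound

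$$E\mu_h(A)^q\le q!\,\min\{h,4^{-k}\}^{q-1}E\mu_h(A).$$

Since $\sum_{A\in\mathcal C_k}\mu_h(A)=h$,

$$E\|Y(h)-y\|_q^q\le q!\,h\sum_{k\ge0}2^{k\theta q}\min\{h,4^{-k}\}^{q-1}\le C_1h^{q-\theta q/2}=C_1h^{q/d}.\tag{5.2}$$

Here the sum was split at $4^{-k}=h$ into two geometric series, using $0<\theta q<2(q-1)$.

The coordinates of $Y$ are continuous and nondecreasing. Thus (5.2) and dominated convergence show that $Y$ is almost surely a continuous $\ell^q$-valued path. If $\tau$ is a finite stopping time, then $\pi(U(\tau))=B_\tau$. So $\xi_{\tau+t}$ is given by the same formulas, with $\xi_\tau$ in place of $x$ and $W_{\tau+t}-W_\tau$ in place of $W_t$. Therefore $\xi$ inherits the time-homogeneous strong Markov property from $W$.

By (5.2), Jensen's inequality and the Lipschitz bound on $U$, we have $E\rho(x,\xi_h)^\gamma\le Kh^\beta$ for all $x$ and $h\le T$, with a constant $K$. Markov's inequality gives (1.1).

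*The lower bound.* Given $h\in(0,T]$ and $a>0$, let $k$ be the least nonnegative integer with $2^{k\theta}h\ge27a$. Since $2/\theta=d/(d-1)$,

$$4^kh\le T+4\cdot27^{2/\theta}(a^d/h)^{1/(d-1)}.$$

By the classical small ball estimate, all three coordinates of $W$ stay in $(-2^{-k},2^{-k})$ during $[0,h]$ with probability at least $c_3\exp(-c_44^kh)$, where $c_3,c_4>0$ are absolute constants. On this event $B$ visits at most $27$ cubes of $\mathcal C_k$, so one of them has $\mu_h(A)\ge h/27$. Then $\rho(x,\xi_h)\ge2^{k\theta}h/27\ge a$. The estimate does not depend on $x$, and (5.1) follows.

EXAMPLE 5.4. Let $\xi$ be a real Lévy process with $\xi_0=0$, Gaussian variance $\sigma^2$ and Lévy measure $\Pi$. Put $V(x):=\int_{|y|\le x}y^2\,\Pi(dy)$. *Then $v_2(\xi)<\infty$ almost surely if*

$$\sigma=0\quad\text{and}\quad V(x)=O\Big(\frac1{\log\log(1/x)}\Big)\text{ as }x\downarrow0,$$

*and $v_2(\xi)=\infty$ almost surely otherwise.*

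Indeed, if $\sigma\ne0$, then $\xi_t/\sqrt t$ converges in law to a nondegenerate normal variable as $t\downarrow0$. So the terms of (1.2) do not tend to $0$ for any $c$, and Theorem 1.3(ii) applies.

Now let $\sigma=0$. By Theorem 1.3 and Remark 1.4, $v_2(\xi)$ and $\limsup_{t\downarrow0}|\xi_t|/\sqrt t$ are either both almost surely finite or both almost surely infinite. Bertoin, Doney and Maller [(2008), Theorem 2.2] proved that this upper limit almost surely equals $\inf\{a>0:\mathcal I(a)<\infty\}$, where $\inf\varnothing=\infty$ and

$$\mathcal I(a):=\int_0^1\exp\Big\{-\frac{a^2}{2V(x)}\Big\}\frac{dx}{x}.$$

If $V(x)\le A/\log\log(1/x)$ near $0$, then $\mathcal I(a)<\infty$ for $a^2>2A$. Conversely, $V$ is nondecreasing, so integrating over $[x,\sqrt x]$ gives

$$\tfrac12\log(1/x)\exp\{-a^2/(2V(x))\}\le\mathcal I(a).$$

Thus $\mathcal I(a)<\infty$ implies $V(x)=O(1/\log\log(1/x))$. This gives the criterion at $p=2$, the endpoint of the range treated by Bretagnolle (1972).
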